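\documentclass[11pt]{article}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[margin=0.85in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\noindent {\bf\large An Upper-Lower Class Test for Sums of Banach Space Valued Random Variables}

\vskip 0.4cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent {\bf Abstract}~~Let $S_n$ be the sum of $n$ independent copies $X_1,\dots,X_n$ of a random variable $X$ with values in a real separable Banach space. Suppose that $b_n/\sqrt n$ is nondecreasing, that $b_{2n}=O(b_n)$, and that $\PP(\|S_n\|>\beta b_n)\to0$ for some $\beta<1$. We prove that $\|S_n\|\le b_n$ eventually with probability one if and only if
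\[
\sum_{n=1}^\infty \PP(\|X\|>b_n)<\infty \quad\mbox{and}\quad \sum_{n=1}^\infty \frac{p_n}{n}\log\frac1{p_n}<\infty ,
\]
where $p_n=\PP(\|S_n\|>b_n,\ \max_{k\le n}\|X_k\|\le\delta b_n)$ and $0<\delta<1-\beta$ is arbitrary. This is the Kolmogorov-Erd\H{o}s-Feller test with no assumption on the moments of $X$ or on the geometry of the space. In Hilbert space we obtain a test involving only the tail of $\|X\|$ and the eigenvalues of the truncated covariance operators. It proves a conjecture of Einmahl (2021) and answers his questions on infinite second moments and on general normalizing sequences. The proofs rest on a regularity property of the tail of $\|S_n\|$ that holds for every norm, and on hypercontractivity.

\vskip 0.3cm

\noindent {\bf Running Head}: Upper and lower classes in Banach spaces

\section{Introduction}

In what follows, $(\B,\|\cdot\|)$ is a real separable Banach space, $\B_1^*$ is the unit ball of its dual, and $X,X_1,X_2,\dots$ are independent and identically distributed $\B$-valued random variables with $\PP(X\ne0)>0$. We write
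\[
S_n=\sum_{k=1}^nX_k,\qquad M_n=\max_{1\le k\le n}\|X_k\|,\qquad H(t)=\sup_{f\in\B_1^*}\E f^2(X)I\{\|X\|\le t\},
\]
and $Lx=\log\max\{x,e\}$, $LLx=L(Lx)$, and so on.

Let $0<p<2$. Azlarov and Volodin [1] and de Acosta [4] showed that $S_n/n^{1/p}\to0$ almost surely (a.s.) precisely when $\E\|X\|^p<\infty$ and the convergence holds in probability. Building on work of Hechner and Heinkel [14], Li, Qi, and Rosalsky [19] refined this strong law by asking when $\sum_n n^{-1}(\|S_n\|/n^{1/p})^q<\infty$ a.s. The cases that they left open were treated by Th\`anh [22]. Such a series measures the size of $\|S_n\|$ on average over logarithmic time. A finer problem is to find all deterministic sequences that eventually dominate $\|S_n\|$.

\begin{definition}
A positive sequence $\{b_n\}$ belongs to the upper class if $\PP(\|S_n\|>b_n~\mbox{i.o.})=0$, and to the lower class if this probability is $1$.
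\end{definition}

By the Hewitt-Savage law, every sequence belongs to one of the two classes. For coin tossing and nondecreasing $\phi_n$, the test of Kolmogorov and Erd\H{o}s [12] says that $\{\sqrt n\,\phi_n\}$ belongs to the upper class exactly when
\[
\sum_{n=1}^\infty\frac{\phi_n}{n}\,e^{-\phi_n^2/2}<\infty .
\]
Real-valued variables with finite variance were treated by Feller [13], Einmahl [7], and Dierickx and Einmahl [6]. In infinite dimensions, Kuelbs [15] gave a test for Brownian motion under a smoothness condition on the norm, and Einmahl [8], [9] obtained results in Hilbert space under additional conditions on the distribution.

In a general Banach space, the known results concern the value of $\limsup\|S_n\|/b_n$. The following theorem extends the law of the iterated logarithm of Ledoux and Talagrand [17].

\begin{theorem}
{\rm (Einmahl and Li [11])}. Let $b_n/\sqrt n\uparrow\infty$, and for each $\eps>0$ let $b_n/b_m\le(1+\eps)n/m$ whenever $n>m$ and $m$ is large. If $\E X=0$ and $\sum_n\PP(\|X\|\ge b_n)<\infty$, then
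\[
\max\{\alpha_0,\beta_0\}\le\limsup_{n\to\infty}\frac{\|S_n\|}{b_n}\le\alpha_0+\beta_0\quad\mbox{a.s.},
\]
where $\beta_0=\limsup\E\|S_n\|/b_n$ and $\alpha_0=\sup\{\alpha\ge0:\sum_nn^{-1}\exp(-\alpha^2b_n^2/(2nH(b_n)))=\infty\}$.
\end{theorem}

Even if $\beta_0=0$, this theorem does not classify a sequence for which the upper limit is $1$. A complete test under a second moment condition was obtained only recently, and only in finite dimensions.

\begin{theorem}
{\rm (Einmahl [10])}. Let $\B$ be a Euclidean space, $\E X=0$, and $\E\|X\|^2<\infty$. Let $d$ be the multiplicity of the largest eigenvalue of $\E(X\otimes X)$, and let $\lambda_{n,1}\ge\lambda_{n,2}\ge\cdots$ be the eigenvalues of $\E(X\otimes X)I\{\|X\|\le\sqrt n\}$. For a positive nondecreasing sequence $\{\phi_n\}$, the sequence $\{(n\lambda_{n,1})^{1/2}\phi_n\}$ belongs to the upper class if and only if
\begin{equation}\label{ein}
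\sum_{n}\frac{\phi_n}{n}\,e^{-\phi_n^2/2}\prod_{i=2}^d\min\left\{\Big(1-\frac{\lambda_{n,i}}{\lambda_{n,1}}\Big)^{-1/2},\ \phi_n\right\}<\infty .
\end{equation}
\end{theorem}

Einmahl [10, Section 1] conjectured that a test of this kind holds in infinite-dimensional Hilbert space when $\E\|X\|^2<\infty$. He pointed out that no complete test seems to be known there when $\E\|X\|^2=\infty$. He also asked for the upper and lower classes belonging to normalizers such as $\sqrt n(LLn)^p$, $p>1/2$. We settle these three problems by first solving the problem in a general Banach space.

\begin{description}
\item {\bf (i)} Theorem 2.1 is an upper-lower class test for arbitrary $\B$ and $X$, under a weak law hypothesis. As in [4] and [17], the almost sure statement is reduced to a moment condition and a condition on the distributions of the individual sums.
\item {\bf (ii)} Theorem 2.2 gives an explicit test in Hilbert space, with no second moment and no weak law hypothesis. Corollary 2.2 is Einmahl's conjecture.
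\end{description}

The proof in [10] uses a strong invariance principle, which is not available for a general norm. We work with $S_n$ directly. We show that, after truncation, the probability of crossing the boundary between times $N$ and $2N$ is comparable to $\Psi$ times the average probability of lying above it, where $\Psi=b_N^2/(NH(b_N))$. The upper estimate comes from the regularity of the tail of the norm (Lemma 3.7). The lower estimate comes from hypercontractivity (Lemma 3.8), which is applied after a randomization in the spirit of Bourgain (see [20, Chapter 10]). The use of truncation together with a concentration inequality follows [11].

We do not treat the critical case in which $\PP(\|S_n\|>\beta b_n)\to0$ holds for $\beta=1$ but for no smaller $\beta$. Example 4.3 shows that our test can fail there.

Section 2 contains the statements, Section 3 the proofs, and Section 4 three examples.

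\section{Statement of the main results}

We consider positive sequences $\{b_n\}$ such that, for some constant $D$,
\begin{equation}\label{reg}
b_n/\sqrt n\ \mbox{ is nondecreasing}\quad\mbox{and}\quad b_{2n}\le Db_n,\quad n\ge1 .
\end{equation}
Put $h(x)=x\log(1/x)$ for $0<x\le1$, and $h(0)=0$.

\begin{theorem}
Let $X$ be a $\B$-valued random variable and let $\{b_n\}$ satisfy (\ref{reg}). Suppose that
\begin{equation}\label{weak}
\lim_{n\to\infty}\PP(\|S_n\|>\beta b_n)=0\quad\mbox{for some }0<\beta<1 .
\end{equation}
Fix $0<\delta<1-\beta$ and set $p_n=\PP(\|S_n\|>b_n,\ M_n\le\delta b_n)$. Then $\{b_n\}$ belongs to the upper class if and only if
\begin{equation}\label{mom}
\sum_{n=1}^\infty\PP(\|X\|>b_n)<\infty
\end{equation}
and
\begin{equation}\label{test}
\sum_{n=1}^\infty\frac{h(p_n)}{n}<\infty .
\end{equation}
\end{theorem}

\begin{remark}
A hypothesis close to (\ref{weak}) is necessary: if $\PP(\|S_n\|>b_n)$ does not tend to $0$, then $\{b_n\}$ belongs to the lower class. Condition (\ref{weak}) holds, in particular, whenever $S_n/b_n\to0$ in probability.
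\end{remark}

\begin{remark}
If, in addition, $b_n/n^{1/p}$ is nondecreasing for some $p<2$, then (\ref{test}) follows from (\ref{mom}); this is checked after the proof of Theorem 2.1. Taking $b_n=\eps n^{1/p}$ gives the strong law of [1] and [4].
\end{remark}

With a finite second moment, the test takes a classical form in every Banach space. On the real line, the series below was studied by Davis [3].

\begin{corollary}
Let $\E\|X\|^2<\infty$, and let $b_n=\sqrt n\,\phi_n$ satisfy (\ref{reg}) and (\ref{weak}). Then $\{b_n\}$ belongs to the upper class if and only if
\[
\sum_{n=1}^\infty\frac{\phi_n^2}{n}\,\PP\left(\|S_n\|>\sqrt n\,\phi_n\right)<\infty .
\]
\end{corollary}

For the Hilbert space result we assume that, for some $D$ and some $\gamma<1$,
\begin{equation}\label{regH}
b_n/\sqrt n\uparrow\infty\quad\mbox{and}\quad b_m\le D(m/n)^\gamma b_n,\quad m\ge n\ge1 .
\end{equation}
This covers all the normalizers $\sqrt n(LLn)^p$ and $\sqrt n(Ln)^p$ with $p>0$. Let $g_1,g_2,\dots$ be independent standard normal variables and put
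\[
\Psi_n=\frac{b_n^2}{nH(b_n)} .
\]
We ignore the finitely many $n$ for which $H(b_n)=0$.

\begin{theorem}
Let $\B$ be a Hilbert space, let $\E X=0$, and let $\{b_n\}$ satisfy (\ref{regH}). Let $\{a_n\}$ be any sequence with $b_n\min\{1,1/\Psi_n\}\le a_n\le b_n$ for large $n$, for instance $a_n=b_n$. Let $\lambda_{n,1}\ge\lambda_{n,2}\ge\cdots$ be the eigenvalues of
\[
\Gamma_n=\E(X\otimes X)I\{\|X\|\le a_n\}.
\]
Then $\{b_n\}$ belongs to the upper class if and only if (\ref{mom}) holds and
\begin{equation}\label{testH}
\sum_{n}\frac{\Psi_n}{n}\,\PP\Big(\sum_{i=1}^\infty\lambda_{n,i}\,g_i^2>\frac{b_n^2}{n}\Big)<\infty .
\end{equation}
\end{theorem}

\begin{corollary}
Theorem 1.2 holds in every separable Hilbert space.
\end{corollary}

\section{Proofs of the main results}

We begin with two known results. The first follows from Theorem 1.4 of Talagrand [21] and the inequality $\log(1+x)\ge x/(1+x)$.

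\begin{lemma}
{\rm (Talagrand [21])}. Let $Y_1,\dots,Y_n$ be independent, and let $\mathcal F$ be a countable class of measurable functions bounded in absolute value by $U$. Let $Z=\sup_{f\in\mathcal F}\sum_if(Y_i)$ and $V\ge\E\sup_{f\in\mathcal F}\sum_if^2(Y_i)$. Then, with absolute constants $C,c>0$,
\[
\PP(|Z-\E Z|\ge t)\le C\exp\Big(-\frac{ct^2}{V+Ut}\Big),\quad t>0 .
\]
\end{lemma}

Part (a) of the next lemma is Talagrand's inequality for convex functions [16, Corollary 4.10]. Part (b) is a standard consequence of the Bonami-Beckner hypercontractive inequality [20, Section 9.5].

\begin{lemma}
Let $\eps=(\eps_1,\dots,\eps_m)$ be a Rademacher vector.
\begin{description}
\item {\bf (a)} If $G:\mathbb R^m\to\mathbb R$ is convex and $\ell$-Lipschitz, and $M$ is a median of $G(\eps)$, then
\[
\PP(|G(\eps)-M|>t)\le4\exp(-t^2/(16\ell^2)),\quad t>0.
\]
\item {\bf (b)} Let $1/2\le\rho\le1$, and let $\eps'$ be obtained by changing the sign of each $\eps_i$ independently with probability $1-\rho$. Then $\PP(\eps\in A,\ \eps'\in A)\le\PP(\eps\in A)^{1/\rho}$ for every $A\subset\{-1,1\}^m$.
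\end{description}
\end{lemma}

Let $I_j=\{n:2^j\le n<2^{j+1}\}$ and $E_j=\{\|S_n\|>b_n\mbox{ for some }n\in I_j\}$. The covariance bound in the next proof is related to the maximal correlation theorem of Dembo, Kagan, and Shepp [5].

\begin{lemma}
The sequence $\{b_n\}$ belongs to the upper class if and only if $\sum_j\PP(E_j)<\infty$.
\end{lemma}

{\it Proof}~~Sufficiency is the Borel-Cantelli lemma. For necessity, let $e_j=\PP(E_j)$, $i<j$, and $R=2^{j-i-1}$. Split $X_1,\dots,X_{2^j}$ into $R$ consecutive groups of length $2^{i+1}$. The event $E_i$ depends only on the first group. Let $\xi_l$ be the indicator of the same event evaluated on the $l$th group. The $\xi_l$ are independent, and $E_j$ is invariant under permutations of the groups. Hence
\[
{\rm Cov}(I_{E_i},I_{E_j})={\rm Cov}\Big(\frac1R\sum_{l=1}^R\xi_l,\ I_{E_j}\Big)\le R^{-1/2}\sqrt{e_ie_j}.
\]
It follows that ${\rm Var}(\sum_{j\le J}I_{E_j})\le8\sum_{j\le J}e_j$. If $\sum e_j=\infty$, Chebyshev's inequality gives $\sum I_{E_j}=\infty$ a.s.~$\Box$

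\vskip 0.3cm

In Lemmas 3.4-3.8 we assume (\ref{reg}), (\ref{weak}), and (\ref{mom}). Let $\nu(x)=\min\{n:b_n\ge x\}$, so that (\ref{mom}) means $\E\nu(\|X\|)<\infty$. If $J$ is the least $j\ge0$ with $b_{2^j}\ge x$, then $2^J\le2\nu(x)$ and
\begin{equation}\label{geom}
\sum_{j\ge0}2^j\min\{1,x^3/b_{2^j}^3\}\le2^J+2^J\sum_{l\ge0}2^{-l/2}\le10\,\nu(x).
\end{equation}
We may therefore fix numbers $q_j$ with
\begin{equation}\label{qj}
q_j\ge2^j\,\E\min\{1,\|X\|^3/b_{2^j}^3\}\quad\mbox{and}\quad\sum_jq_j<\infty .
\end{equation}

All assertions below are for sufficiently large $j$, and $o(1)$ refers to $j\to\infty$. The letters $C,c$ denote positive constants that do not depend on $j$ and may change from line to line; numbered constants stay fixed. We suppress $j$ and write
\[
N=2^j,\quad b=b_N,\quad q=q_j,\quad\sigma^2=H(b),\quad\Psi=\frac{b^2}{N\sigma^2},\quad K=\min\{\Psi,q^{-1/20}\},\quad\tau=\frac b{K^2},
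\]
\[
Y=XI\{\|X\|\le\tau\},\quad\mu=\E Y,\quad Y_i=X_iI\{\|X_i\|\le\tau\},\quad T_n=\sum_{i=1}^nY_i .
\]
We also put
\[
A_n=\{\|T_n\|>b_n\},\qquad r_n=\PP(A_n),\qquad E_j'=\bigcup_{n\in I_j}A_n .
\]
Let $F$ be a countable, symmetric, weak$^*$ dense subset of $\B_1^*$. Whenever an element of $F$ with a given property is chosen, we take the first one in a fixed enumeration; this makes the choice measurable.

\begin{lemma}
We have $\Psi\to\infty$, $K\to\infty$, and $N\|\mu\|\le Cb$. Uniformly for $m,n\in[N/4,4N]$,
\begin{equation}\label{mean}
\E\|T_n\|\le(\beta+o(1))b_n\quad\mbox{and}\quad\big|\E\|T_n\|-\E\|T_m\|\big|\le Cb|n-m|/N .
\end{equation}
For every nonempty $F'\subset F$,
\begin{equation}\label{var}
\E\sup_{f\in F'}\sum_{i\le4N}f^2(Y_i)\le4N\sup_{f\in F'}\E f^2(Y)+Cb^2/K^2 .
\end{equation}
For $n\le4N$ and $0<u\le1$,
\begin{equation}\label{conc}
\PP\left(\big|\|T_n\|-\E\|T_n\|\big|\ge ub\right)\le Ce^{-cu^2K}.
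\end{equation}
For $m\le n$ and $t>0$,
\begin{equation}\label{max}
\PP\Big(\max_{m\le i\le n}\|T_i\|>t\Big)\le2\,\PP\left(\|T_n\|>t-(n-m)\|\mu\|-\sigma\sqrt{2(n-m)}\right).
\end{equation}
\end{lemma}

{\it Proof}~~Let $X'=XI\{\|X\|\le b\}$, with corresponding sum $S_N'$. Since $\PP(S_N'\ne S_N)\le q$, we have $\PP(\|S_N'\|>b)\to0$. Fix $\eps>0$ and suppose that $N\,{\rm Var}f(X')\ge\eps b^2$ for some $f\in\B_1^*$. By the Berry-Esseen theorem, the distribution function of $f(S_N')$ is then within $C\eps^{-3/2}q$ of that of a normal law with variance at least $\eps b^2$. Such a law gives the set $\{|x|>b\}$ a mass bounded below in terms of $\eps$, so this is impossible for large $j$. Thus $N\sup_f{\rm Var}f(X')=o(b^2)$. Chebyshev's inequality now gives $N|\E f(X')|\le2b$. Hence $N\sigma^2=o(b^2)$, that is, $\Psi\to\infty$. Since $q\to0$, also $K\to\infty$.

By Markov's inequality,
\begin{equation}\label{jump}
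N\,\PP(\|X\|>\tau)\le qK^6\to0 .
\end{equation}
So $\PP(\|T_n\|>\beta b_n)\to0$ uniformly for $n\in[N/4,4N]$. Let $T_n'$ be an independent copy of $T_n$. The Hoffmann-J{\o}rgensen inequality [18, Proposition 6.8] yields $\E\|T_n-T_n'\|\le Cb$. Since
\[
\PP(\|T_n'\|\le b_n)\,\E\|T_n\|\le\E\|T_n-T_n'\|+b_n,
\]
we get $n\|\mu\|\le\E\|T_n\|\le Cb$. With independent Rademacher variables $\eps_i$, it follows that
\[
\E\Big\|\sum_{i\le4N}\eps_iY_i\Big\|\le\E\|T_{4N}-T_{4N}'\|+4N\|\mu\|\le Cb .
\]
By symmetrization and the contraction principle [18, Lemma 6.3 and Theorem 4.12], the left side of (\ref{var}) exceeds $4N\sup_{F'}\E f^2(Y)$ by at most $C\tau b$. This proves (\ref{var}).

Lemma 3.1 with $U=\tau$ and $V=Cb^2/K$ gives (\ref{conc}). Together with $\PP(\|T_n\|\le\beta b_n)\to1$, this gives the first half of (\ref{mean}). For $m\le n$, Jensen's inequality shows that
\[
\E\|T_m\|-(n-m)\|\mu\|\le\E\|T_n\|\le(n/m)\E\|T_m\|,
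\]
which gives the second half.

For (\ref{max}), stop at the first $i\ge m$ with $\|T_i\|>t$, and choose $f\in F$ with $f(T_i)>t$. By Chebyshev's inequality, the conditional probability that $f(T_n-T_i)\ge-(n-m)\|\mu\|-\sigma\sqrt{2(n-m)}$ is at least $1/2$.~$\Box$

\vskip 0.3cm

By (\ref{mean}), we can fix $0<\eta<1/5$ such that
\begin{equation}\label{gap}
\E\|T_n\|\le(1-\delta)b_n-5\eta b,\quad N/2\le n\le2N .
\end{equation}

\begin{lemma}
There is a number $\Delta\le C(q^2K^{12}+qK^6e^{-cK})$, so that in particular $K\Delta\le Cq$, such that
\[
r_n\le Ce^{-cK},\qquad|p_n-r_n|\le\Delta,\qquad N/2\le n\le2N .
\]
Moreover, $\PP(E_j')\le Ce^{-cK}$ and $|\PP(E_j)-\PP(E_j')|\le Cq$.
\end{lemma}

{\it Proof}~~Cover $[N/2,2N]$ by a bounded number of subintervals $[m,m']$. Choose them so short that both the loss in (\ref{max}) and the change of $\E\|T_n\|$ over each subinterval are at most $\eta b$. Since $\{b_n\}$ is nondecreasing and $\tau\le\eta b$, relations (\ref{max}), (\ref{gap}), and (\ref{conc}) give
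\begin{equation}\label{crude}
\PP\big(\|T_n\|>(1-\delta)b_n-\tau\mbox{ for some }n\in[N/2,2N]\big)\le Ce^{-cK}.
\end{equation}
This proves the bounds on $r_n$ and $\PP(E_j')$.

Call $i\le2N$ a jump if $\|X_i\|>\tau$. Let $\Omega_0$ be the event that either there are at least two jumps, or there is a jump and $\|T_n\|>(1-\delta)b_n$ for some $n\in[N/2,2N]$. If $i$ is a jump, then $\{T_n\}$ equals the walk in which $Y_i$ is replaced by $0$. That walk is independent of $X_i$ and always lies within $\tau$ of $\{T_n\}$. So (\ref{jump}) and (\ref{crude}) give
\[
\Delta:=\PP(\Omega_0)\le C(q^2K^{12}+qK^6e^{-cK}).
\]
Outside $\Omega_0$, the events $\{\|S_n\|>b_n,\ M_n\le\delta b_n\}$ and $A_n$ coincide for all $n\in[N/2,2N]$. Indeed, if there is no jump, then $S_n=T_n$ and $M_n\le\tau\le\delta b_n$; if there is exactly one jump, neither event occurs. Thus $|p_n-r_n|\le\Delta$, and
\[
|\PP(E_j)-\PP(E_j')|\le\Delta+\PP(M_{2N}>\delta b)\le Cq.\quad\Box
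\]

\vskip 0.1cm

We call $j$ {\it Gaussian} if $\Psi\le q^{-1/20}$, so that $K=\Psi$. If $j$ is not Gaussian, then $K=q^{-1/20}$, and Lemma 3.5 gives $p_n\le Cq^{7/5}$. Consequently,
\begin{equation}\label{nonG}
\PP(E_j)\le Cq,\qquad p_n+h(p_n)\le Cq\quad(N/2\le n\le2N)\qquad\mbox{for non-Gaussian }j .
\end{equation}

In the next three lemmas $j$ is Gaussian. The natural units of time and space are then
\[
k=\lceil N/\Psi\rceil\quad\mbox{and}\quad s=b/\Psi .
\]
Since $q\ge N\sigma^3/b^3=N^{-1/2}\Psi^{-3/2}$, we have $\Psi\le N^{1/37}$. Therefore
\begin{equation}\label{units}
s^2\le k\sigma^2\le2s^2,\qquad k\|\mu\|\le Cs,\qquad\|\mu\|^2=o(\sigma^2),\qquad\tau=o(s),\qquad k=o(N).
\end{equation}

\begin{lemma}
For fixed $\eps,A>0$ there is $c(\eps,A)>0$ such that
\begin{equation}\label{clt}
\PP(f(T_l)>As)\ge c(\eps,A)\quad\mbox{whenever }k\le l\le3k,\ f\in\B_1^*,\ \E f^2(Y)\ge\eps\sigma^2 .
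\end{equation}
There are constants $C_1,C_2$ such that
\begin{equation}\label{low}
\PP(\|T_n\|>2D^2b)\ge e^{-C_1\Psi},\quad N/4\le n\le4N,
\end{equation}
and
\begin{equation}\label{emp}
\PP\Big(\sup_{f\in F}\sum_{i\le4N}f^2(Y_i)>C_2b^2/\Psi\Big)\le Ce^{-c\Psi^3}.
\end{equation}
Finally, for $N/2\le n\le2N$,
\begin{equation}\label{hp}
h(p_n)\le C\Psi r_n+Cq\quad\mbox{and}\quad\Psi r_n\le Ch(p_n)+Cq .
\end{equation}
\end{lemma}

{\it Proof}~~By (\ref{units}), the sum $f(T_l)$ in (\ref{clt}) has mean at least $-Cs$ and variance at least $\eps s^2/2$, and its terms are bounded by $\tau=o(s)$. So (\ref{clt}) follows from the Berry-Esseen theorem.

Next,
\[
\E\|X\|^2I\{\tau<\|X\|\le b\}\le qb^3/(N\tau)=q\Psi^3\sigma^2=o(\sigma^2).
\]
Hence some $f\in\B_1^*$ satisfies $\E f^2(Y)\ge\sigma^2/2$. Split $\{1,\dots,n\}$ into $\lfloor n/k\rfloor$ groups with sizes in $[k,2k]$. The number of groups lies between $\Psi/16$ and $4\Psi$. Applying (\ref{clt}) with $A=32D^2$ to each group gives (\ref{low}).

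For (\ref{emp}), use (\ref{var}) and apply Lemma 3.1 to the class $\{f^2:f\in F\}$, with $U=\tau^2$, $V=C\tau^2b^2/\Psi$, and $t=b^2/\Psi$.

By (\ref{low}) and Lemma 3.5, $e^{-C_1\Psi}\le r_n\le Ce^{-c\Psi}$. Since $h$ is increasing near $0$,
\[
h(p_n)\le h(r_n+\Delta)\le(r_n+\Delta)\log(1/r_n)\le C_1\Psi r_n+Cq .
\]
If $r_n\ge2\Delta$, then $r_n/2\le p_n\le2r_n$, and so $h(p_n)\ge c\Psi r_n$. Otherwise $\Psi r_n\le2\Psi\Delta\le Cq$. This proves (\ref{hp}).~$\Box$

\vskip 0.3cm

The following lemma takes the place of a Gaussian approximation. It says that one unit of time or space changes the tail of the norm by at most a constant factor.

\begin{lemma}
There is $0<c_1<1$ with the following property. If $m,n\in[N/3,3N]$, $|m-n|\le2k$, and $\E\|T_n\|+\eta b\le t\le2D^2b$, then
\[
\PP(\|T_m\|>t+s)\ge c_1\,\PP(\|T_n\|>t).
\]
\end{lemma}

{\it Proof}~~Put $l=\min\{m,n\}-k$. Then $l\ge N/4$, and both $n-l$ and $m-l$ lie in $[k,3k]$.

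We first go back from time $n$ to time $l$. Let
\[
\Omega_1=\Big\{\|T_n\|>t,\ \sup_{f\in F}\sum_{i\le n}f^2(Y_i)\le C_2b^2/\Psi\Big\}.
\]
By (\ref{low}) and (\ref{emp}), $\PP(\Omega_1)\ge\frac12\PP(\|T_n\|>t)$. On $\Omega_1$ choose $f\in F$ with $f(T_n)>t$. Both $\Omega_1$ and $f$ are symmetric functions of $Y_1,\dots,Y_n$. Given the unordered sample, $f(T_n-T_l)$ is the sum of $n-l$ values drawn without replacement from $f(Y_1),\dots,f(Y_n)$. Hence, on $\Omega_1$, the conditional mean of $f(T_l)$ is at least $lt/n\ge t-Cs$. Its conditional variance is at most
\[
\frac{n-l}{n}\sum_{i\le n}f^2(Y_i)\le Cs^2 .
\]
By Chebyshev's inequality, there is a constant $C_3$ such that, with $t'=t-C_3s$,
\begin{equation}\label{back}
\PP(\|T_l\|>t')\ge\tfrac14\,\PP(\|T_n\|>t).
\end{equation}

We next show that functionals of small variance contribute little to the left side. Let $F_\eps=\{f\in F:\E f^2(Y)<\eps\sigma^2\}$ and $Z=\sup_{f\in F_\eps}f(T_l)$; if $F_\eps$ is empty, this step is not needed. By (\ref{mean}), $\E Z\le\E\|T_l\|\le t'-\eta b/2$. So (\ref{var}) and Lemma 3.1 give
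\[
\PP(Z>t')\le C\exp\Big(-\frac{c\Psi}{\eps+1/\Psi}\Big),
\]
where $C$ and $c$ do not depend on $\eps$. Fix $\eps$ so small that the right side is at most $\frac12e^{-C_1\Psi}$ for large $j$. By (\ref{low}), this is at most $\frac12\PP(\|T_l\|>t')$. Therefore, with probability at least $\frac12\PP(\|T_l\|>t')$, there is $f\in F$ such that $f(T_l)>t'$ and $\E f^2(Y)\ge\eps\sigma^2$.

Finally, we go forward from time $l$ to time $m$. The increment $T_m-T_l$ is independent of the functional just chosen. By (\ref{clt}) with $A=C_3+1$,
\[
\PP(\|T_m\|>t+s)\ge\tfrac12\,c(\eps,C_3+1)\,\PP(\|T_l\|>t').
\]
Combining this with (\ref{back}) proves the lemma.~$\Box$

\vskip 0.3cm

Iterating Lemma 3.7 with $m=n$ and using (\ref{gap}), we obtain
\begin{equation}\label{iter}
\PP(\|T_n\|>b_n-u)\le c_1^{-1-u/s}\,r_n,\qquad N/2\le n\le2N,\quad0\le u\le3\eta b .
\end{equation}

\begin{lemma}
For $N\le n\le m<2N$,
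\[
\PP(A_n\cap A_m)\le C\sqrt{r_nr_m}\,e^{-c(m-n)/k}.
\]
\end{lemma}

{\it Proof}~~Let $I_{A_m}=\sum_{J\subset\{1,\dots,m\}}v_J$ be the orthogonal (Hoeffding) decomposition with respect to $Y_1,\dots,Y_m$; see [20, Section 8.3]. By symmetry, $\E v_J^2=w_{|J|}$ depends only on $|J|$. With $\rho=n/m\in(1/2,1]$,
\[
\E\big(\PP(A_m\,|\,Y_1,\dots,Y_n)\big)^2=\sum_i\binom ni w_i\le\sum_i\binom mi\rho^iw_i=\PP(A_m\cap A_m').
\]
Here $A_m'$ is the event $A_m$ evaluated after each $Y_i$, independently, has been kept with probability $\rho$ and otherwise replaced by an independent copy. By the Cauchy-Schwarz inequality,
\begin{equation}\label{cs}
\PP(A_n\cap A_m)^2\le r_n\,\PP(A_m\cap A_m').
\end{equation}

Let $U_i,V_i$, $i\le m$, be independent copies of $Y$, and define
\[
G(x)=\Big\|\sum_{i\le m}\Big(\frac{U_i+V_i}2+x_i\frac{U_i-V_i}2\Big)\Big\|,\quad x\in\mathbb R^m .
\]
Let $\eps,\eps'$ be as in Lemma 3.2(b), independent of $(U,V)$. The sign $\eps_i$ selects one of $U_i,V_i$. Consequently,
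\[
\PP(A_m\cap A_m')=\PP(G(\eps)>b_m,\ G(\eps')>b_m),
\]
and $G(\eps)$ and $G(-\eps)$ are independent copies of $\|T_m\|$. Put $\pi=\PP(G(\eps)>b_m\,|\,U,V)$, so that $\E\pi=r_m$. Applying Lemma 3.2(b) conditionally on $(U,V)$, we get, for every $a>0$,
\begin{equation}\label{hyp}
\PP(A_m\cap A_m')\le\E\pi^{m/n}\le r_me^{-a\Psi(m-n)/n}+\PP(\pi>e^{-a\Psi}).
\end{equation}

It remains to bound the last probability. By (\ref{emp}), outside an event of probability at most $Ce^{-c\Psi^3}$, the convex function $G$ is $\ell$-Lipschitz with $\ell^2=C_2b^2/\Psi$. Let $0<\kappa\le\eta$ and $a=\kappa^2/(32C_2)$. For such $(U,V)$, let $M$ be a conditional median of $G(\eps)$. Lemma 3.2(a) gives
\[
\PP\big(|G(\eps)-M|>\kappa b\,\big|\,U,V\big)\le e^{-a\Psi}\le\tfrac14 .
\]
If also $\pi>e^{-a\Psi}$, then $M\ge b_m-\kappa b$. In that case $G(\eps)$ and $G(-\eps)$ both exceed $b_m-3\kappa b$ with conditional probability at least $1/2$. Using their unconditional independence and (\ref{iter}), we find that
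\[
\PP(\pi>e^{-a\Psi})\le2\,\PP^2(\|T_m\|>b_m-3\kappa b)+Ce^{-c\Psi^3}\le2c_1^{-2-6\kappa\Psi}r_m^2+Ce^{-c\Psi^3}.
\]
Recall that $e^{-C_1\Psi}\le r_m\le Ce^{-c\Psi}$, with constants that do not depend on $\kappa$. For a sufficiently small fixed $\kappa$, the right side is therefore at most $Cr_me^{-c\Psi}$. Since $m-n\le N$, the lemma follows from (\ref{cs}) and (\ref{hyp}).~$\Box$

\vskip 0.3cm

{\it Proof of Theorem 2.1}~~If $\{b_n\}$ belongs to the upper class, then $\|X_n\|\le2b_n\le b_{4n}$ eventually a.s. The Borel-Cantelli lemma and monotonicity then give (\ref{mom}). So we may assume (\ref{mom}), and the preceding lemmas apply. We claim that, for Gaussian $j$,
\begin{equation}\label{block}
\frac ck\sum_{n\in I_j}r_n\le\PP(E_j')\le\frac Ck\sum_{n\in I_{j-1}\cup I_j}r_n .
\end{equation}

Let $W=\sum_{n\in I_j}I_{A_n}$. By Lemma 3.8 and the inequality $2\sqrt{r_nr_m}\le r_n+r_m$, we have $\E W^2\le Ck\,\E W$. The left inequality in (\ref{block}) follows, because $\PP(W>0)\ge(\E W)^2/\E W^2$.

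For the right inequality, cover $I_j$ by the intervals $[m,m+k)$, where $m=N+ik<2N$, $i\ge0$. By (\ref{max}) and (\ref{units}),
\[
\PP\Big(\bigcup_{m\le n<m+k}A_n\Big)\le2\,\PP(\|T_{m+k}\|>b_m-Cs).
\]
Let $m-k\le n<m$. Apply Lemma 3.7 once to pass from time $m+k$ to time $n$, and then a bounded number of times at time $n$. Its hypothesis on $t$ holds by (\ref{mean}) and (\ref{gap}). This gives
\[
\PP(\|T_{m+k}\|>b_m-Cs)\le C\,\PP(\|T_n\|>b_m)\le Cr_n .
\]
Averaging over these $n$ and summing over $m$ completes the proof of (\ref{block}).

For Gaussian $j$, we now combine (\ref{block}) with (\ref{hp}) and Lemma 3.5. For the other $j$, we use (\ref{nonG}). In both cases,
\[
\frac c{2^j}\sum_{n\in I_j}h(p_n)-Cq_j\le\PP(E_j)\le\frac C{2^j}\sum_{n\in I_{j-1}\cup I_j}h(p_n)+Cq_j .
\]
Since $\sum q_j<\infty$, the series $\sum\PP(E_j)$ converges if and only if (\ref{test}) holds. Lemma 3.3 finishes the proof.~$\Box$

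\vskip 0.3cm

In the setting of Remark 2.2, the numbers $1/\Psi\le N\E\min\{1,\|X\|^2/b^2\}$ are summable over $j$, by the argument used for (\ref{geom}). By (\ref{nonG}), (\ref{hp}), and Lemma 3.5, we have $h(p_n)\le C/\Psi+Cq$ for $n\in I_j$. This proves the remark.

\vskip 0.3cm

{\it Proof of Corollary 2.1}~~Here (\ref{mom}) holds, and $\Psi\asymp\phi_N^2\asymp\phi_n^2$ for $n\in I_j$. Take equality in the first part of (\ref{qj}). Since $b_{2N}\ge\sqrt2\,b_N$,
\[
\sum_j\phi_{2^j}^2q_j=\E\sum_jb_{2^j}^2\min\{1,\|X\|^3/b_{2^j}^3\}\le C\,\E\|X\|^2<\infty .
\]
For $n\in I_j$ we have $0\le\PP(\|S_n\|>b_n)-p_n\le Cq$. By (\ref{nonG}), (\ref{hp}), and Lemma 3.5, each of $\phi_n^2\PP(\|S_n\|>b_n)$ and $h(p_n)$ is bounded by a constant times the other plus $C\phi_N^2q$. Now apply Theorem 2.1.~$\Box$

\vskip 0.3cm

{\it Proof of Theorem 2.2}~~As before, (\ref{mom}) is necessary, and we assume it. In the notation of (\ref{geom}), condition (\ref{regH}) gives
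\[
\sum_{j<J}2^jx/b_{2^j}\le D\sum_{j<J}2^j2^{\gamma(J-j)}\le C\nu(x).
\]
So in (\ref{qj}) we may take
\[
q_j=2^j\,\E\min\{\|X\|/b_{2^j},\ \|X\|^3/b_{2^j}^3\}.
\]
In particular, $n\E\|X\|I\{\|X\|>b_n\}=o(b_n)$. Moreover, $nx^2I\{x\le b_n\}/b_n^2$ is bounded by $\nu(x)$ and tends to $0$ for each $x$. By dominated convergence,
\begin{equation}\label{trace}
n\,\E\|X\|^2I\{\|X\|\le b_n\}=o(b_n^2).
\end{equation}
Since $\E X=0$, it follows that $S_n/b_n\to0$ in probability. Thus Theorem 2.1 applies, and it suffices to compare (\ref{testH}) with (\ref{test}).

Fix $n\in I_j$. Let $W,W_1,W_2,\dots$ be independent centered Gaussian vectors with covariance $\Gamma_n$, and let $Z_i=W_1+\dots+W_i$. The probability in (\ref{testH}) is $\PP(\|Z_n\|>b_n)$. Since $NH(b)\le nH(b_n)\le2NH(b)+Cqb^2$, we have
\[
cK\le\Psi_n\le C\Psi .
\]
Also, because $\E X=0$,
\begin{equation}\label{mu}
N\|\mu\|\le N\,\E\|X\|I\{\|X\|>\tau\}\le qK^4b .
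\end{equation}
By (\ref{trace}) and (\ref{mu}), $\E\|T_i\|$ and $\E\|Z_i\|$ are $o(b)$ uniformly for $i\le n$. So (\ref{conc}) and Gaussian concentration [18, Lemma 3.1] give
\begin{equation}\label{hyb}
\PP(\|T_i\|>b/4)\le Ce^{-cK},\qquad\PP(\|Z_i\|>b/4)\le Ce^{-c\Psi_n},\qquad i\le n .
\end{equation}
If $j$ is not Gaussian, it follows that $\Psi_n\PP(\|Z_n\|>b_n)\le Ce^{-cK}\le Cq$. By (\ref{nonG}), such $j$ contribute a finite amount to both series.

Let $j$ be Gaussian. Then $\Psi_n\asymp\Psi$ and $\tau\le a_n\le Cb$. We use Lindeberg's replacement method. Let $\chi$ be a smooth nondecreasing function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $t\in\{b_n-s,\,b_n\}$, put
\[
\varphi(x)=\chi\big((\|x\|-t)/s\big).
\]
For $l=1,2,3$, the $l$th derivative of $\varphi$ has norm at most $Cs^{-l}$ and vanishes on $\{\|x\|\le7b/8\}$.

Let $U$ be a sum of $n-1$ independent terms, each distributed as $Y$ or as $W$, with $U$ independent of $Y$ and $W$. By (\ref{hyb}), $\PP(\|U\|>b/2)\le Ce^{-c\Psi}$. The second moment operators of $W$ and $Y$ differ by $\E(X\otimes X)I\{\tau<\|X\|\le a_n\}$. Taylor's formula at $U$ therefore gives
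\begin{align*}
|\E\varphi(U+Y)-\E\varphi(U+W)|\le{}&Ce^{-c\Psi}\Big(\frac{\|\mu\|}s+\frac{\E\|X\|^2I\{\tau<\|X\|\le a_n\}}{s^2}+\frac{\E\|Y\|^3+\E\|W\|^3}{s^3}\Big)\\
&+Cs^{-3}\,\E\|W\|^3I\{\|W\|>b/4\}.
\end{align*}
The truncated second moment here is at most $Cq\Psi^2b^2/N$. The equivalence of Gaussian moments and Jensen's inequality give
\[
\E\|W\|^6\le C({\rm tr}\,\Gamma_n)^3\le C\big(\E\|X\|^3I\{\|X\|\le b_n\}\big)^2\le C(qb^3/N)^2 .
\]
Also $\E\|Y\|^3\le qb^3/N$. Using these bounds and (\ref{mu}), and summing over the $n$ replacements, we obtain
\[
|\E\varphi(T_n)-\E\varphi(Z_n)|\le Cq\Psi^5e^{-c\Psi}+Cq^2\Psi^3\le Cq/\Psi .
\]
The two choices of $t$ yield
\[
\PP(\|T_n\|>b_n+s)-Cq/\Psi\le\PP(\|Z_n\|>b_n)\le\PP(\|T_n\|>b_n-s)+Cq/\Psi .
\]
By Lemma 3.7, both probabilities involving $T_n$ are comparable to $r_n$. In view of (\ref{hp}), each of $\Psi_n\PP(\|Z_n\|>b_n)$ and $h(p_n)$ is bounded by a constant times the other plus $Cq$. Hence (\ref{testH}) and (\ref{test}) are equivalent.~$\Box$

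\vskip 0.3cm

{\it Proof of Corollary 2.2}~~Suppose first that $\sqrt{LLn}\le\phi_n\le2\sqrt{LLn}$. The numbers $\lambda_{n,1}$ increase to a finite positive limit. So, after a change of finitely many terms, $b_n=(n\lambda_{n,1})^{1/2}\phi_n$ satisfies (\ref{regH}) and (\ref{mom}). Moreover $\Psi_n\sim\phi_n^2$, and $a_n=\sqrt n$ is admissible in Theorem 2.2. Write
\[
\sum_i(\lambda_{n,i}/\lambda_{n,1})g_i^2=Q_1+Q_2,
\]
where $Q_1$ consists of the first $d$ terms.

Since $\Gamma_n$ converges in trace norm, there is $\theta>0$ such that, for large $n$, the coefficients of $Q_2$ are at most $1-\theta$ and have bounded sum. Hence $\E e^{(1+\theta)Q_2/2}\le C$. The function $y\mapsto\PP(g_1^2>y)$ is log-convex on $[0,\infty)$. Conditioning on $g_2,\dots,g_d$, we deduce that, for $y\ge0$,
\[
\PP(Q_1>x-y)\le\frac{\PP(Q_1>x)}{\PP(g_1^2>y)}\le Ce^{(1+\theta)y/2}\,\PP(Q_1>x).
\]
Thus $\PP(Q_1+Q_2>\phi_n^2)\asymp\PP(Q_1>\phi_n^2)$. By the finite-dimensional Gaussian estimate of Einmahl [10, Theorem 2.1],
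\[
\PP(Q_1>\phi_n^2)\asymp\phi_n^{-1}e^{-\phi_n^2/2}\prod_{i=2}^d\min\{(1-\lambda_{n,i}/\lambda_{n,1})^{-1/2},\ \phi_n\},
\]
with constants depending only on $d$. So (\ref{testH}) is equivalent to (\ref{ein}).

For general $\phi_n$ we use Feller's reduction [13]. Let $\tilde\phi_n=\min\{\max\{\phi_n,\sqrt{LLn}\},2\sqrt{LLn}\}$. Indices with $\phi_n\ge2\sqrt{LLn}$ contribute a finite amount to (\ref{ein}), for both $\phi$ and $\tilde\phi$. If $\phi_m<\sqrt{LLm}$ for infinitely many $m$, then both series diverge, since the indices in $[\sqrt m,m]$ contribute at least $c\sqrt{Lm}$. Hence the two series converge together. If they converge, then $\phi_n\ge\tilde\phi_n$ eventually, and the boundary given by $\phi$ belongs to the upper class. If they diverge, then the boundary given by $\tilde\phi$ is crossed infinitely often, while the one given by $2\sqrt{LLn}$ is not. All but finitely many of these crossings therefore occur at indices with $\tilde\phi_n\ge\phi_n$.~$\Box$

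\section{Three Examples}

The first example has an infinite second moment and a covariance operator that is not compact.

\begin{example}
Let $\{e_k\}$ be the canonical basis of $\ell_2$ and let $x_k=\exp(\exp(k^2))$, $k\ge1$. Let $X$ take each of the values $\pm x_ke_k$ with probability $x_k^{-2}/2$, and the value $0$ otherwise. Then
\[
\E\|X\|^2=\infty,\qquad\E\frac{\|X\|^2}{LL\|X\|}=\sum_kk^{-2}<\infty,
\]
and the covariance operator of $X$ is the identity. For $\theta\ge0$, let $b_n=\sqrt n\,\phi_n$ with
\[
\phi_n^2=2LLn+\theta\sqrt{LLn}\;LLLn .
\]
Condition (\ref{mom}) holds. With $a_n=b_n$, the operator $\Gamma_n$ is a projection of rank $d_n=\sqrt{LLn}+O(1)$, and $\Psi_n=\phi_n^2$. By the usual estimate for a chi-square tail and Stirling's formula, the general term of (\ref{testH}) is of order
\[
\frac1n\,\frac{(\phi_n^2/2)^{d_n/2}}{\Gamma(d_n/2)}\,e^{-\phi_n^2/2}=\frac1{nLn}\exp\left\{\Big(\frac14-\frac\theta2\Big)\sqrt{LLn}\;LLLn+\Big(\frac{1+\log2}2+o(1)\Big)\sqrt{LLn}\right\}.
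\]
By Theorem 2.2, $\{b_n\}$ belongs to the upper class if and only if $\theta>1/2$. Under the hypotheses of Theorem 1.2, by contrast, adding a large multiple of $LLLn$ to $2LLn$ is always enough.
\end{example}

\begin{example}
Let $X$ be a centered Gaussian variable in an arbitrary space $\B$. Let $\phi_n\uparrow\infty$ with $\phi_{2n}=O(\phi_n)$. By Corollary 2.1, $\{\sqrt n\,\phi_n\}$ belongs to the upper class if and only if
\[
\sum_{n=1}^\infty\frac{\phi_n^2}n\,\PP(\|X\|>\phi_n)<\infty .
\]
No smoothness of the norm is required. For the Brownian bridge in $C[0,1]$ we have $\PP(\|X\|>x)\sim2e^{-2x^2}$. The criterion becomes $\sum n^{-1}\phi_n^2e^{-2\phi_n^2}<\infty$, which is the series found by Chung [2] for the Kolmogorov-Smirnov statistic.
\end{example}

The last example shows that the restriction on $M_n$ in the definition of $p_n$ cannot be dropped, and that $\beta=1$ cannot be allowed in (\ref{weak}).

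\begin{example}
Let $\xi$ be a real symmetric $3/2$-stable variable, let $\Sigma_n$ be the sum of $n$ independent copies of $\xi$, and put $v_n=(nLn)^{2/3}LLn$. Then
\[
n\,\PP(|\xi|>v_n)\asymp\PP(\Sigma_n>v_n)\asymp\frac1{Ln\,(LLn)^{3/2}} .
\]
By Remark 2.2, $|\Sigma_n|\le v_n$ eventually a.s. Nevertheless,
\[
\sum_n n^{-1}h\big(\PP(|\Sigma_n|>v_n)\big)=\infty,
\]
so $p_n$ cannot be replaced by $\PP(\|S_n\|>b_n)$ in Theorem 2.1.

Now let $X=1+\xi$ and $b_n=n+v_n$. Then (\ref{reg}) holds, $\PP(|S_n|>b_n)\to0$, and $\{b_n\}$ belongs to the upper class. For every $\delta>0$ we have $\PP(M_n>\delta b_n)=O(n^{-1/2})$. Hence $p_n\asymp(Ln)^{-1}(LLn)^{-3/2}$, and (\ref{test}) fails.
\end{example}

\vskip 0.4cm

\noindent{\bf References}

\begin{enumerate}

\item Azlarov, T. A., Volodin, N. A.: Laws of large numbers for identically distributed Banach-space valued random variables. Theory Probab. Appl. {\bf 26}, 573-580 (1981).

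\item Chung, K. L.: An estimate concerning the Kolmogoroff limit distribution. Trans. Amer. Math. Soc. {\bf 67}, 36-50 (1949).

\item Davis, J. A.: Convergence rates for the law of the iterated logarithm. Ann. Math. Statist. {\bf 39}, 1479-1485 (1968).

\item de Acosta, A.: Inequalities for $B$-valued random vectors with applications to the strong law of large numbers. Ann. Probab. {\bf 9}, 157-161 (1981).

\item Dembo, A., Kagan, A., Shepp, L. A.: Remarks on the maximum correlation coefficient. Bernoulli {\bf 7}, 343-350 (2001).

\item Dierickx, G., Einmahl, U.: A general Darling-Erd\H{o}s theorem in Euclidean space. J. Theoret. Probab. {\bf 31}, 1142-1165 (2018).

\item Einmahl, U.: The Darling-Erd\H{o}s theorem for sums of i.i.d. random variables. Probab. Theory Related Fields {\bf 82}, 241-257 (1989).

\item Einmahl, U.: On the almost sure behavior of sums of iid random variables in Hilbert space. Ann. Probab. {\bf 19}, 1227-1263 (1991).

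\item Einmahl, U.: Exact convergence rates for the bounded law of the iterated logarithm in Hilbert space. Probab. Theory Related Fields {\bf 92}, 177-194 (1992).

\item Einmahl, U.: Feller's upper-lower class test in Euclidean space. arXiv:2107.13229 (2021).

\item Einmahl, U., Li, D.: Characterization of LIL behavior in Banach space. Trans. Amer. Math. Soc. {\bf 360}, 6677-6693 (2008).

\item Erd\H{o}s, P.: On the law of the iterated logarithm. Ann. of Math. {\bf 43}, 419-436 (1942).

\item Feller, W.: The law of the iterated logarithm for identically distributed random variables. Ann. of Math. {\bf 47}, 631-638 (1946).

\item Hechner, F., Heinkel, B.: The Marcinkiewicz-Zygmund LLN in Banach spaces: A generalized martingale approach. J. Theoret. Probab. {\bf 23}, 509-522 (2010).

\item Kuelbs, J.: Sample path behavior for Brownian motion in Banach spaces. Ann. Probab. {\bf 3}, 247-261 (1975).

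\item Ledoux, M.: The Concentration of Measure Phenomenon. American Mathematical Society, Providence (2001).

\item Ledoux, M., Talagrand, M.: Characterization of the law of the iterated logarithm in Banach spaces. Ann. Probab. {\bf 16}, 1242-1264 (1988).

\item Ledoux, M., Talagrand, M.: Probability in Banach Spaces: Isoperimetry and Processes. Springer-Verlag, Berlin (1991).

\item Li, D., Qi, Y., Rosalsky, A.: A characterization of a new type of strong law of large numbers. Trans. Amer. Math. Soc. {\bf 368}, 539-561 (2016).

\item O'Donnell, R.: Analysis of Boolean Functions. Cambridge University Press, New York (2014).

\item Talagrand, M.: New concentration inequalities in product spaces. Invent. Math. {\bf 126}, 505-563 (1996).

\item Th\`anh, L. V.: On the $(p,q)$-type strong law of large numbers for sequences of independent random variables. arXiv:2008.01306 (2020).

\end{enumerate}

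\end{document}
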